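\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Lv}{\mathcal L}
\newcommand{\db}{\bar\partial}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title[Sharp stability in the multidimensional Suita inequality]{Sharp stability in the multidimensional Suita inequality on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Suita inequality, stability, Bergman kernel, Azukawa indicatrix, pluricomplex Green function, convex domain}

\begin{abstract}
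Z.-G. Wang proved that a convex domain in $\C^n$ attains equality in the multidimensional Suita inequality exactly when it is biholomorphic to its Azukawa indicatrix. We prove a quantitative version with constants depending only on $n\ge2$. If the Suita defect is at most $\delta$, then the indicatrix, shrunk by $\delta^{1/(2n)}$ times a power of $\log(1/\delta)$, embeds holomorphically in the domain. At distance $\tau$ from the boundary of the indicatrix, the embedding preserves the Green function up to $C(\delta/\tau)^{1/(2n-1)}$. Examples show that this error is optimal up to the constant, and that the amount of shrinking is optimal up to the logarithmic factor. No boundedness, smoothness or strict convexity is assumed.
\end{abstract}
\maketitle

\section{Introduction and statements of the main results}

\subsection{Background and motivation}
Suita \cite{S} conjectured a sharp lower bound for the Bergman kernel of a Riemann surface in terms of logarithmic capacity. B\l ocki \cite{B13} proved it for planar domains. The general case and the case of equality are due to Guan and Zhou; see \cite{GZ}. In several variables, B\l ocki and Zwonek \cite{BZ}, building on \cite{B14}, proved that
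\begin{equation}\label{suita}
K_D(p,p)\Vol\bigl(I_D^A(p)\bigr)\ge1
\end{equation}
for pseudoconvex $D\subset\C^n$. Here $K_D$ is the Bergman kernel and $I_D^A(p)$ is the Azukawa indicatrix. They conjectured that, among convex domains, equality characterizes the biholomorphic images of balanced domains, with $p$ corresponding to the center.

Xu and Zhou \cite{XZ} found a necessary condition for equality in terms of minimal $L^2$ integrals. Recently Z.-G. Wang \cite[Theorem~1.1]{W} proved the conjecture: equality holds on a convex domain if and only if there is a normalized biholomorphism from the indicatrix onto $D$. His proof obtains a holomorphic radial vector field near $p$ as a weak limit, linearizes it, and extends the linearization by means of complex extreme points.

That argument gives no rate when the left side of \eqref{suita} is merely close to one. We know of no earlier estimate for the distance from $D$ to a balanced domain in terms of this quantity. In this paper we prove such an estimate and determine the best exponents. The question concerns $n\ge2$, since for $n=1$ the Riemann mapping theorem gives equality.

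\subsection{Main results}
Let $G=G_D(\cdot,p)$ be the pluricomplex Green function, and put
\[
D_s=\{G<s\},\qquad I=I_D^A(p)=\Bigl\{v:\limsup_{\lambda\to0}\bigl(G(p+\lambda v)-\log|\lambda|\bigr)<0\Bigr\}.
\]
Let $\mu$ be the Minkowski functional of $I$. The \emph{Suita defect} is the biholomorphic invariant
\[
\delta(D,p)=\log\bigl(K_D(p,p)\Vol(I)\bigr).
\]

\begin{theorem}\label{thm1}
For each $n\ge2$ there are constants $A,C,\delta_0>0$ with the following property. Let $D\subset\C^n$ be convex, let $K_D(p,p)>0$, and suppose that $\delta(D,p)\le\delta$, where $0<\delta\le\delta_0$. Put
\[
t=\delta^{1/(2n)}\bigl(\log(1/\delta)\bigr)^A .
\]
Then there is an injective holomorphic map $\Psi:e^{-t}I\to D$ such that $\Psi(0)=p$, $d\Psi_0=\id$, $D_{-2t}\subset\Psi(e^{-t}I)\subset D_{-t/2}$, and
\begin{equation}\label{main}
\bigl|G(\Psi(w))-\log\mu(w)\bigr|\le C\mu(w)\Bigl(\frac{\delta}{1-\mu(w)}\Bigr)^{1/(2n-1)}\qquad(0<\mu(w)<e^{-t}).
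\end{equation}
\end{theorem}

If $\delta(D,p)=0$, we may let $\delta\to0$. Montel's and Hurwitz's theorems then give a biholomorphism $\Psi:I\to D$ with $G\circ\Psi=\log\mu$. So Theorem~\ref{thm1} contains Wang's solution of the conjecture, which is not used in its proof.

The next result shows that both exponents are best possible, even if one drops the normalization of $d\Psi_0$ and allows any convex balanced model.

\begin{theorem}\label{thm2}
For each $n\ge2$ there are $c,C,\theta_0>0$ such that the following holds. For all $0<t\le1$ and $0<\theta\le\theta_0$ there are a convex domain $D\subset\C^n$ and a point $p\in D$ with
\[
0<\delta(D,p)\le C\theta^{2n-1}t^{2n}
\]
such that, for every complex norm $\nu$ and every injective holomorphic map $\Psi:\{\nu<e^{-t}\}\to D$ with $\Psi(0)=p$,
\[
\sup|G\circ\Psi-\log\nu|\ge c\,\theta t .
\]
\end{theorem}

In these examples $\theta t\ge c'(\delta(D,p)/t)^{1/(2n-1)}$. Hence \eqref{main} is optimal, up to the constant, in its joint dependence on the defect and on the distance to the boundary. In particular, the best H\"older exponent on $rI$ is $1/(2n-1)$ for each fixed $r\in[1/e,1)$.

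The global exponent is different. Let $\beta(D,p)$ be the infimum of those $\e>0$ for which some domain $U$ with $D_{-\e}\subset U\subset D$ admits a biholomorphism onto a bounded convex balanced domain taking $p$ to $0$.

\begin{corollary}\label{cor}
If $D$ is convex and $0<\delta=\delta(D,p)\le\delta_0$, then
\[
\frac{\delta}{2n}\le\beta(D,p)\le2\,\delta^{1/(2n)}\bigl(\log(1/\delta)\bigr)^A .
\]
There are convex domains with $\delta\to0$ and $\beta(D,p)\ge c\,\delta^{1/(2n)}$.
\end{corollary}

We do not know whether the logarithmic factor can be removed.

The plan of constructing a radial field and linearizing it comes from \cite{W}. Step~5 of Proposition~\ref{chart} is a quantitative counterpart of the extreme point argument used there. In Section~\ref{s3} we obtain an approximately holomorphic radial field from a remainder term in \eqref{suita}. Section~\ref{s4} makes it holomorphic with only a logarithmic loss. Section~\ref{s5} gives pointwise estimates and shows that $K_D(\cdot,p)$ has no zeros in the relevant sublevel set. The examples are in Section~\ref{s6}.

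\section{Green functions and normal coordinates}\label{s2}

Let $D$ be convex with $K_D(p,p)>0$, and take $p=0$. We write
\[
K(z)=K_D(z,z),\qquad u=K_D(\cdot,0),\qquad \tau=1-e^G .
\]
The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, depend only on $n$. The following facts are part of Lempert's theory \cite{BS,JP,L}; they are collected in \cite[Lemma~2.1]{W} and its proof.

\begin{lemma}\label{lempert}
The domain $D$ contains no complex line. Its Kobayashi distance $k$ and metric $\kappa$ coincide with the Carath\'eodory ones, and $\mu=\kappa(0;\cdot)$ is a norm. Moreover,
\[
e^{G(z)}=\tanh k(0,z)=\max\{|h(z)|:h\in\mathcal O(D,\D),\ h(0)=0\}=\mu(z)+O(|z|^2).
\]
For $s<0$, the set $D_s$ is convex and relatively compact, with Green function $G-s$ and indicatrix $e^sI$.

Call $(\phi,h)$ a \emph{geodesic pair} if $\phi:\D\to D$ and $h:D\to\D$ are holomorphic, $\phi(0)=0$, and $h\circ\phi=\id$. Then $\log|h|\le G$, with equality on $\phi(\D)$. Every point of $D$ lies on such a disk $\phi$, and every $v\in\partial I$ is the derivative $\phi'(0)$ of one.
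\end{lemma}

Let $\omega=i\partial\db\log K$ be the Bergman metric. We use a standard affine normalization; compare \cite{F,NP}.

\begin{lemma}\label{normal}
Each $z\in D$ is the origin of affine coordinates $\zeta$ in which
\[
\Bigl\{\sum|\zeta_j|<1\Bigr\}\subset D\subset\{\re\zeta_j>-1\text{ for all }j\}.
\]
In these \emph{normal coordinates}, for all $y\in D$ and $v\in\C^n$,
\begin{equation}\label{growth}
|\zeta(y)|\lesssim e^{2k(z,y)},\qquad e^{-2k(z,y)}|v|\lesssim\kappa(y;v)\lesssim e^{2k(z,y)}|v| .
\end{equation}
On $\{|\zeta|<c\}$ the measure $K\,dV$ is comparable to Lebesgue measure in $\zeta$. On all of $D$,
\[
|\cdot|_\omega\asymp\kappa,\qquad|\partial\log K|_\omega\lesssim1,\qquad|d\zeta_j|_\omega\lesssim\re(1+\zeta_j).
\]
\end{lemma}

\begin{proof}
Let $P$ be the set of complex linear forms $\lambda$ with $\re\lambda(y-z)>-1$ for all $y\in D$. These inequalities define $D$. The set $P$ is compact, and it spans the dual space because $D$ contains no complex line. Choose $\lambda_1,\dots,\lambda_n\in P$ whose determinant has maximal modulus, and put $\zeta_j=\lambda_j(\cdot-z)$. Cramer's rule gives $|\lambda|\le\sum|\lambda_j|$ for $\lambda\in P$. This proves the inclusions.

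The Schwarz lemma for maps into a half-plane gives
\[
|1+\zeta_j(y)|\le e^{2k(z,y)},\quad|v_j|\le2\re(1+\zeta_j(y))\,\kappa(y;v),\quad1+\re\lambda(y-z)\ge e^{-2k(z,y)}.
\]
By the last inequality, $D$ contains the ball of radius $ce^{-2k(z,y)}$ about $y$. This proves \eqref{growth}. The inclusions show that the Bergman kernel in the coordinates $\zeta$ is comparable to $1$ on the diagonal near the origin. Cauchy's estimates then bound $\partial\log K$ and $\omega$ at $z$. Finally, the Bergman metric dominates the Carath\'eodory metric \cite{JP}.
\end{proof}

From now on the global coordinates are normal at $0$. Thus $K(0)\asymp\Vol(I)\asymp1$ and $|u|^2\lesssim K$. Since $\tau=1-\tanh k(0,\cdot)$,
\[
\tau\asymp e^{-2k(0,\cdot)},\qquad|\partial\tau|_\omega\lesssim\tau,\qquad|\log K|\lesssim\log(2/\tau).
\]
Fix $s_*=s_*(n)\le-1$ such that $|u|\asymp1$ on $D_{s_*}$. For $s_*\le s<0$ and $a,b\in[0,1]$, the Kobayashi distance between the levels $G=(1+a)s$ and $G=(1+b)s$ is comparable to $|a-b|$. It is realized along each geodesic through $0$.

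Let $B_z=\{|\zeta|<r_0\}$ in normal coordinates at $z$. We choose $r_0=r_0(n)$ so small that $4B_z$ lies well inside $D$, that $\tau$ varies by a factor less than $2$ on $4B_z$, and that the same holds for $|G|$ when $G(z)\ge2s_*$.

\section{A remainder term in the Suita inequality}\label{s3}

Until the last paragraph of Section~\ref{s5}, $D$ is bounded, $\delta>0$ is small, and $\delta(D,0)\le2\delta$. Integrals are taken with respect to Lebesgue measure.

For a $(1,0)$ vector field $Y$, write
\[
Yf=\partial f(Y),\qquad\dv_\varphi Y=\sum\partial_jY^j-Y\varphi,\qquad\Lv_f(Y)=\sum f_{j\bar k}Y^j\overline{Y^k},
\]
and $\dv=\dv_0$. Given a K\"ahler metric, let $Y^\flat$ be the $(0,1)$-form obtained by lowering the index. If $\db Y$ has matrix $(A_{jk})$ in a unitary frame, then $|\db Y^\flat|^2=\sum_{j<k}|A_{jk}-A_{kj}|^2$. Hence
\[
|\db Y|^2-|\db Y^\flat|^2=\sum\partial_{\bar k}Y^j\,\overline{\partial_{\bar j}Y^k},
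\]
whatever the metric. Let $Y$ be smooth with compact support and put $a=\dv_\varphi Y$. Multiplying $\sum\partial_j\partial_{\bar k}(Y^j\overline{Y^k})$ by $\chi e^{-\varphi}$ and integrating by parts gives
\begin{equation}\label{bochner}
\int\chi\bigl(|\db Y|^2-|\db Y^\flat|^2+\Lv_\varphi(Y)\bigr)e^{-\varphi}
=\int\bigl(\chi|a|^2+2\re(\bar a\,Y\chi)+\Lv_\chi(Y)\bigr)e^{-\varphi}.
\end{equation}
This is Siu's $\partial\db$-Bochner formula \cite{Siu}, in the form used by Berndtsson \cite{Be}. It holds for real locally Lipschitz $\chi,\varphi$ whose complex Hessians are measures.

We also use the Donnelly--Fefferman estimate \cite{Be,DF}, which applies because $|\partial\log K|_\omega\lesssim1$. If $\varphi$ is plurisubharmonic, $\alpha$ is a $\db$-closed $(0,1)$-form, and $f$ is the solution of $\db f=\alpha$ of minimal norm in $L^2(e^{-\varphi})$, then
\begin{equation}\label{DF}
\int|f|^2e^{-\varphi}\lesssim\int|\alpha|_\omega^2e^{-\varphi}.
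\end{equation}

\begin{lemma}\label{solve}
Let $\varphi$ be locally Lipschitz and either bounded or plurisubharmonic. Fix a K\"ahler metric equivalent to $\omega$. If $a\in L^2(e^{-\varphi})$ is orthogonal to the holomorphic functions, there is a sequence of smooth compactly supported fields $Y$, bounded in $L^2(e^{-\varphi})$, along which $\dv_\varphi Y\to a$ and $\db Y^\flat\to0$ in $L^2(e^{-\varphi})$.
\end{lemma}

\begin{proof}
By \eqref{DF}, the functional $\db f\mapsto\langle f,a\rangle$ is well defined and bounded on the space of closed $L^2$ forms. Its Riesz representative $\alpha$ satisfies $\db\alpha=0$ and $\db^*\alpha=a$. Formally $\db^*Y^\flat=-\dv_\varphi Y$. The metric is complete, so cutting off and mollifying approximates $-\alpha$ in the graph norm.
\end{proof}

If $D$ is balanced, the field $Y=\frac un\sum z_j\partial_j$ is holomorphic and satisfies $\dv Y=2nYG=u$ and $\Lv_G(Y)=0$. We now show that these equations can be solved in general with an error controlled by the defect. The weights are adapted from the proofs of the optimal extension theorem \cite{B13,GZ}.

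\begin{proposition}\label{remainder}
There is a smooth compactly supported field $Y$ with
\[
\int_D\tau^2\bigl(|\db Y|_\omega^2+|\dv Y-u|^2\bigr)+\int_{\{G>4s_*\}}\bigl(\tau\Lv_G(Y)+|2nYG-u|^2\bigr)\lesssim\delta .
\]
\end{proposition}

\begin{proof}
Let $M$ be large. Put $V=\Vol(I)$, $x=2nG-e^{-M}$ and $\Omega=\{x<-M\}$. Define functions of $x$ by
\[
\begin{array}{lll}
m=e^{-x}-1,&\chi=1-(1+x)e^{-x}&(x\ge-M),\\[2pt]
m=e^M-1,&\chi=\chi_M-Me^{2M+x}&(x\le-M),
\end{array}
\]
where $\chi_M=1+(2M-1)e^M$. Then $\chi$ is $C^{1,1}$ and decreasing, and $\chi\gtrsim\tau^2$ on $D$. Outside $\Omega$ we have $-\chi'\ge|x|\ge\tau$.

Below, $O_M$ denotes $O(e^{-M/(2n)})$. By Lemma~\ref{lempert}, $\Vol\{x<y\}=Ve^y(1+O_M)$ for $y\le-M$. Likewise, the largest dilate $I'$ of $I$ inside $\Omega$ has volume $Ve^{-M}(1+O_M)$. The function $\rho=\mathbf 1_{I'}/\Vol(I')$ represents evaluation at $0$, so $\rho-u$ is orthogonal to the Bergman space. Lemma~\ref{solve}, with $e^{-\varphi}=m$, gives a sequence of fields $Y$ along which
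\[
ma+m'b\to\rho-u,\qquad\db Y^\flat\to0\quad\text{in }L^2,\qquad\text{where }a=\dv Y,\ b=Yx .
\]
Apply \eqref{bochner} with $\varphi=0$ and the weight $\chi(x)$. This weight is locally Lipschitz, so its Hessian has no mass at $0$. We obtain
\begin{equation}\label{Q}
\int\chi|\db Y|_\omega^2-\int\chi'\Lv_x(Y)=\int Q+o(1),\qquad Q=\chi|a|^2+2\chi'\re(a\bar b)+\chi''|b|^2 .
\end{equation}

Outside $\Omega$, direct computation gives
\[
Q=|ma+m'b|^2-\lambda|a-b|^2,\qquad\lambda=e^{-x}(e^{-x}-1+x)\ge m^2/2 .
\]
The last inequality is equivalent to $\sinh|x|\ge|x|$. The integral of $|ma+m'b|^2$ over $D\setminus\Omega$ tends to $\int_{D\setminus\Omega}|u|^2\le K(0)$.

In $\Omega$ we have $Q=\chi_M|a|^2-Me^{2M+x}|a+b|^2$ and $a\to(\rho-u)/(e^M-1)$. Thus
\[
\lim\int_\Omega a=e^{-M}(1+O_M),\quad\lim\int_\Omega|a|^2=\frac{e^{-M}}V(1+O_M),\quad\int_\Omega e^x=\frac V2e^{-2M}(1+O_M).
\]
The divergence of the Lipschitz field $(e^x-e^{-M})\mathbf 1_\Omega Y$ has integral zero. Hence $\int_\Omega e^x(a+b)=e^{-M}\int_\Omega a$. By the Cauchy--Schwarz inequality,
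\[
\limsup\int_\Omega Q\le\frac{2M-1}V-\frac{2M}V+M\,O_M=-\frac1V+M\,O_M .
\]
Since $K(0)-1/V\lesssim\delta$, it follows from \eqref{Q} that, for large $M$ and $Y$ far along the sequence,
\[
\int\chi|\db Y|_\omega^2-\int\chi'\Lv_x(Y)+\int_{D\setminus\Omega}m^2|a-b|^2\lesssim\delta .
\]
Outside $\Omega$, the function $\tilde u=-(ma+m'b)$ tends to $u$ in $L^2$ and satisfies
\[
b-\tilde u=m(a-b),\qquad a-\tilde u=(1+m)(a-b),\qquad\frac m{1+m}=1-e^x\ge\tau .
\]
Finally, $\lim\int_\Omega|a-u|^2=O(e^{-M})$. These facts give the asserted bound.
\end{proof}

\section{Holomorphic approximation of the radial field}\label{s4}

We shall project $Y$ componentwise onto the holomorphic fields. To control the result in all normal coordinates at once, we need a bound for the second moment of a weighted Bergman kernel. This is a borderline estimate: for the unweighted half-plane the moment diverges logarithmically. The proof is an argument of Agmon type, based on a sharp Hardy inequality.

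\begin{lemma}\label{moment}
Let $\varphi$ be locally Lipschitz with $i\partial\db\varphi\ge\e\omega$, where $0<\e\le1$. Let $\ell=1+\zeta_j/2$, where $\zeta_j$ is a normal coordinate at some point. Let $F=K_\varphi(\cdot,y)$ be a section of the Bergman kernel of $L^2(e^{-\varphi})$. Then, in that space,
\[
\|\ell F\|\lesssim\e^{-1}|\ell(y)|\,\|F\| .
\]
\end{lemma}

\begin{proof}
The function $\ell$ is bounded, and $\re\ell>1/2$. Put $w=\log\ell$, $\vartheta=\arg\ell$ and $\chi=|\ell|^2$. Let $\|\cdot\|_*$ be the $L^2$ norm with weight $\chi e^{-\varphi}$. The function $\rho=\overline{\ell(y)}F/\bar\ell$ represents evaluation at $y$, and $N:=\|\rho\|_*=|\ell(y)|\|F\|$.

Apply Lemma~\ref{solve} to $F-\rho$ and the metric $\omega'=i\,dw\wedge d\bar w+\e'\omega$, where $\e'>0$ is chosen below. Write $a=\dv_\varphi Y$ and $b=Yw$, so that $|b|\lesssim|Y|_\omega$. In the norms below, $\db Y$ is measured with $\omega'$ and $Y$ with $\omega$.

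We have $Y\chi=\chi b$ and $\Lv_\chi(Y)=\chi|b|^2$. As $F$ is holomorphic, it is orthogonal to $\dv_\varphi(\chi Y)=\chi(a+b)$. Therefore $\langle a,a+b\rangle_*=-\langle\rho,a+b\rangle_*+o(1)$. Substituting this in \eqref{bochner} gives
\begin{equation}\label{agmon}
\|a\|_*^2+\|\db Y\|_*^2+\e\|Y\|_*^2\le\|b\|_*^2+2N(\|a\|_*+\|b\|_*)+o(1).
\end{equation}

For $0<\gamma<1$, let $q=\gamma\tan(\gamma\vartheta)$ and $g=\chi(1+iq)/2$. Then $q$ is bounded, $q'-q^2=\gamma^2$, and $2\re g_w=\chi(1+q'/2)$. Integration of $\dv_\varphi(g\bar bY)$ gives
\[
\int\bigl(g_w|b|^2+g\bar ba+g\,Y\bar b\bigr)e^{-\varphi}=0 .
\]
Since $|dw|_{\omega'}\le1$, we have $|Y\bar b|^2\le|\db Y|_{\omega'}^2(|b|^2+\e'|Y|_\omega^2)$. Consequently,
\[
\int\chi\Bigl(1+\frac{q'}2\Bigr)|b|^2e^{-\varphi}\le\|a\|_*^2+\|\db Y\|_*^2+\int\chi\,\frac{1+q^2}4\bigl(2|b|^2+\e'|Y|_\omega^2\bigr)e^{-\varphi}.
\]
The net coefficient of $\|b\|_*^2$ on the left is $(1+\gamma^2)/2$. Choose $\gamma$ close to $1$, and then $\e'$ small. We get
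\[
\|b\|_*^2\le\|a\|_*^2+\|\db Y\|_*^2+\tfrac\e2\|Y\|_*^2 .
\]
Together with \eqref{agmon}, this gives $\e\|b\|_*^2\lesssim N(\|a\|_*+\|b\|_*)+o(1)$. Also, \eqref{agmon} implies $\|a\|_*\lesssim\|b\|_*+N+o(1)$. Hence $\limsup\|a\|_*\lesssim N/\e$, and $a\to F-\rho$ finishes the proof.
\end{proof}

From now on $L=\log(1/\delta)$, which is large.

\begin{proposition}\label{holo}
There is a holomorphic vector field $Z$ on $D$ such that, on $\{\tau\ge\delta\}$,
\begin{equation}\label{Zbounds}
\tau|Z|_\omega\lesssim LK^{1/2},\qquad\tau|\dv Z-u|\lesssim L\delta^{1/2}K^{1/2}.
\end{equation}
For each $z$ with $\tau(z)\ge\delta$ and $G(z)\ge2s_*$, there is a holomorphic field $Z_z$ on $B_z$ with
\begin{equation}\label{Zlocal}
\tau|Z-Z_z|_\omega\lesssim L\delta^{1/2}K^{1/2},\qquad\int_{B_z}\bigl(\tau\Lv_G(Z_z)+|2nZ_zG-u|^2\bigr)\lesssim\delta .
\end{equation}
\end{proposition}

\begin{proof}
Put $\tilde\tau=\min(\tau,1/2)$, and fix $C_1$ with $|\log K|\le C_1\log(1/\tilde\tau)$. With $\e=c/L$, let
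\[
\varphi=-(2+C_1\e)\log\tilde\tau+\e\log K .
\]
Then $i\partial\db\varphi\ge\e\omega$ and $e^{-\varphi}\le\tau^2$. Moreover, $e^{-\varphi}\asymp\tau^2$ where $\tau\ge\delta/2$. Norms below are those of $L^2(e^{-\varphi})$, and $P$ is the corresponding Bergman projection. Take $Y$ from Proposition~\ref{remainder} and let $Z=PY$, componentwise. This definition commutes with affine changes of coordinates.

We have $|Y\varphi|\lesssim\tau^{-1}|YG|\mathbf 1_{\{\tau<1/2\}}+\e|Y|_\omega$. So Proposition~\ref{remainder} and \eqref{bochner} with $\chi=1$ give
\[
\e\|Y\|^2\le\|\dv_\varphi Y\|^2+\|\db Y^\flat\|^2\le C+C\e^2\|Y\|^2 .
\]
Hence $\|Y\|^2\lesssim L$.

Fix $z$ with $\tau(z)\ge\delta$, and use normal coordinates at $z$. Put $\ell_j=1+\zeta_j/2$, and define $Z_z$ and $v_j$ by
\[
Z_z\zeta_j=\ell_jP(Y\zeta_j/\ell_j),\qquad(Y-Z_z)\zeta_j=\ell_jv_j .
\]
Then $v_j$ is the minimal solution of $\db v_j=\db(Y\zeta_j)/\ell_j$. Since $|d\zeta_j|_\omega\lesssim|\ell_j|$, estimate \eqref{DF} gives $\|v_j\|^2\lesssim\delta$. Also $(Z-Z_z)\zeta_j=P(\ell_jv_j)$. For $y\in2B_z$, Lemma~\ref{moment} and the mean value inequality give
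\[
|P(\ell_jv_j)(y)|\le\|v_j\|\,\|\ell_jK_\varphi(\cdot,y)\|\lesssim L\delta^{1/2}K_\varphi(y,y)^{1/2}\lesssim L\delta^{1/2}K(y)^{1/2}/\tau(y).
\]
This is the first bound in \eqref{Zlocal}.

The field $W=Y-Z_z$ satisfies $\int_{4B_z}\tau^2(|W|^2+|\db W|^2)\lesssim\delta$. The interior estimate for $\db$ gives $\int_{2B_z}\tau^2|\nabla W|^2\lesssim\delta$, with derivatives taken in $\zeta$. Now \eqref{Zbounds} follows from the mean value inequality, because $Z=Y-W+(Z-Z_z)$.

If $G(z)\ge2s_*$, then $|\nabla G|\lesssim\tau$ on $2B_z$. Thus $|WG|\lesssim\tau|W|$. For a cutoff function $\chi$ supported in $2B_z$,
\[
\int\chi^2\Lv_G(W)\lesssim\int|\chi W|^2\Delta G\lesssim\int\tau|\chi W|\,|\nabla(\chi W)| .
\]
So the second bound in \eqref{Zlocal} follows from Proposition~\ref{remainder}.
\end{proof}

\section{Linearization and global extension}\label{s5}

The exponent $1/(2n-1)$ comes from the following local lemma.

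\begin{lemma}\label{local}
Let $\Pi=\{(\sigma,y)\in\C\times\C^{n-1}:|\sigma|<4,\ |y|<4\}$. Let $v\ge0$ be plurisubharmonic and $1$-Lipschitz on $\Pi$, let $H$ be holomorphic on $\Pi$, and suppose that
\[
\int_\Pi\bigl(v_{\sigma\bar\sigma}+|v_\sigma-H|^2\bigr)\le\e\le1 .
\]
Let $\gamma$ be a holomorphic map from a neighborhood of $\overline\D$ into the unit ball, with $v\circ\gamma=0$ and $\gamma'(0)\ne0$. Then
\[
|H(\gamma(0))|\lesssim\e^{1/(2n-1)}\log\bigl(2/|\gamma'(0)|\bigr).
\]
\end{lemma}

\begin{proof}
Put $r_1=\e^{1/(2n-1)}$. Fix a zero $z_0$ of $v$ in the unit ball, and center the coordinates there. Let $\psi(\sigma)$ and $\rho(y)$ be radial mollifiers supported in the unit balls. Put $\rho_r(y)=r^{2-2n}\rho(y/r)$ and $M(r)=\int v_\sigma\psi\rho_r$. The mean value property gives $|M(1)-H(z_0)|\lesssim\e^{1/2}$.

Since $\partial_r\rho_r=-\frac2r\sum\partial_{\bar y_j}(\bar y_j\rho_r)$, we have
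\[
M'(r)=\frac2r\sum\int v_{\sigma\bar y_j}\,\bar y_j\psi\rho_r .
\]
The Lipschitz bound shows that $\Delta v$ has mass $O(r^{2n-3})$ on $\{|\sigma|\le1,\ |y|\le r\}$. The Cauchy--Schwarz inequality for the Levi form therefore gives $|M'(r)|\lesssim\e^{1/2}r^{1/2-n}$. As $n\ge2$,
\[
|H(z_0)-M(r_1)|\lesssim\e^{1/2}r_1^{3/2-n}=r_1 .
\]

The function $\tilde v(\sigma)=\int v(\sigma,y)\rho_{r_1}(y)$ is nonnegative and subharmonic. So $|M(r_1)|$ is at most a constant times its mean on $|\sigma|=1$. On $|\sigma|=r_1$ it is at most $2r_1$. Jensen's formula between these two circles gives
\[
|H(z_0)|\lesssim r_1+r_1^{2-2n}\int_\Pi\log\frac{20}{|z-z_0|}\,v_{\sigma\bar\sigma}(z).
\]
Now average over $z_0=\gamma(e^{i\alpha})$. For each $z\in\Pi$ there is a point $|\xi|\le1/2$ with $|z-\gamma(\xi)|\ge|\gamma'(0)|/2$. Apply the Poisson inequality at $\xi$ to the positive superharmonic function $\log(20/|z-\gamma|)$. It bounds the mean of this function on the unit circle by $3\log(40/|\gamma'(0)|)$. Since $r_1^{2-2n}\e=r_1$ and $H\circ\gamma$ is holomorphic, the lemma follows.
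\end{proof}

Let $t=\delta^{1/(2n)}L^A$, and put
\[
X=\frac{nZ}u,\qquad\eta(r)=\Bigl(\frac\delta{r^{2n}}\Bigr)^{1/(2n-1)}.
\]
For $r\gtrsim t$ we have $\eta(r)\lesssim L^{-A}$. The exponents $C$ below do not depend on $A$. We choose $A$ large and then $\delta_0$ small, so that every quantity of the form $L^C\eta(r)$ with $r\gtrsim t$ that occurs below is as small as required.

A priori $X$ is only meromorphic. We say that $\mathcal H(s,d)$ holds if
\[
|u|\ge d\,\tau^nK^{1/2}\quad\text{and}\quad\tau\kappa(X)\le1/d\qquad\text{on }D_s .
\]

\begin{proposition}\label{chart}
Suppose that $\mathcal H(s,d)$ holds, where $s_*\le s\le-t/4$ and $L^{-n-2}\le d\le1/10$. Put $T=|s|$ and $R=e^{(1+3d)s}$. Then there is an injective holomorphic map $\Psi:RI\to D$ with $\Psi(0)=0$ and $d\Psi_0=\id$, and the following hold.
\begin{itemize}
\item[(i)] $|G\circ\Psi-\log\mu|\le d^{-C}\mu\,(\delta/(1-\mu))^{1/(2n-1)}\le dT/2$, and
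\[
D_{(1+4d)s}\subset\Psi(RI)\subset D_{(1+2d)s}.
\]
\item[(ii)] $|(u\circ\Psi)\det d\Psi|\asymp1$ on $RI$.
\item[(iii)] $\kappa(X)\lesssim1/T$ on $D_{(1+2d)s}$, and $\kappa(\Psi(w);d\Psi_w(w))\lesssim1/T$ on $RI$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the radial equation along geodesics.} We claim that every geodesic pair satisfies
\begin{equation}\label{radial}
|(Xh)(\phi(\lambda))-\lambda|\le d^{-C}\eta(1-|\lambda|)\qquad(|\lambda|\le e^{(1+d)s}).
\end{equation}
By the maximum principle we may assume $|\lambda|\ge e^{2s_*}$. Put $z=\phi(\lambda)$ and $\tau_0=\tau(z)$, and use normal coordinates at $z$. The ball $B=\{|\zeta|<cd\}$ lies in $D_s$. On $B$ the field $X_z=nZ_z/u$ satisfies
\begin{equation}\label{Xz}
\tau_0\kappa(X-X_z)\lesssim d^{-1}L(\delta/\tau_0^{2n})^{1/2}\le d^{-1}\eta(\tau_0)
\end{equation}
by \eqref{Zlocal}, because $(\delta/\tau_0^{2n})^{1/2}\le\eta(\tau_0)^{3/2}$. Put $g=G/\tau_0$ and $\tilde X=\tau_0X_z$. Then $g$ is $C$-Lipschitz and $|\tilde X|\lesssim1/d$. With respect to Lebesgue measure in $\zeta$, \eqref{Zlocal} gives
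\[
\int_B\bigl(\Lv_g(\tilde X)+|\tilde Xg-\tfrac12|^2\bigr)\lesssim d^{-2}\delta/\tau_0^{2n}.
\]
It follows that $|\tilde X(z)|\gtrsim1$. Otherwise Cauchy's estimate would give $|\tilde Xg|\le1/4$ on a ball of radius $cd^2$.

Let $r$ be a sufficiently high fixed power of $d$. Flow the hyperplane through $z$ orthogonal to $\tilde X(z)$ along $\tilde X$, and rescale by $r$. This gives coordinates $(\sigma,y)\in\Pi$ centered at $z$ with $\partial_\sigma=r\tilde X$. The coordinate change has derivative at most $r\,d^{-C}$, and the derivative of its inverse is $O(1/r)$. Apply Lemma~\ref{local} to
\[
v=(G-\log|h|)/\tau_0,\qquad H=\frac r2\Bigl(1-\frac{X_zh}h\Bigr),
\]
and to a piece $\gamma$ of the geodesic with $|\gamma'(0)|\ge d^C$. Here $v$ is $1$-Lipschitz in the new coordinates, since $|dh|\le(1-|h|^2)\kappa$, and $v_\sigma-H=r(\tilde Xg-\frac12)$. We obtain $|X_zh/h-1|\le d^{-C}\eta(\tau_0)$ at $z$. Together with \eqref{Xz}, this proves \eqref{radial}.

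\smallskip
\emph{Step 2: normalization at the pole.} Let $\eta_0=d^{-C}\delta^{1/(2n-1)}$ and $S=dX_0-\id$. With $v=\phi'(0)$, the first two Taylor coefficients in \eqref{radial} give
\[
|dh_0(X(0))|\lesssim\eta_0,\qquad|dh_0(Sv)+d^2h_0(v,X(0))|\lesssim\eta_0 .
\]
Taking $v$ parallel to $X(0)$ shows that $|X(0)|\lesssim\eta_0$. Hence $|dh_0(Sv)|\lesssim\eta_0$ for every pair.

Lumer's inequality \cite{Lu} states that $\|S\|\le4\sup_v|\ell_v(Sv)|$ on a complex normed space. Here $v$ runs over the unit sphere, and $\ell_v$ is any choice of a functional of norm one with $\ell_v(v)=1$. Taking $\ell_v=dh_0$ gives $\|S\|\lesssim\eta_0$.

Let $W(z)=X(0)+Sz$ and $\hat X=X-W$. By \eqref{growth}, $\kappa(W)\lesssim\eta_0/\tau^2$. Hence $T\kappa(W)\le1$ on $D_s$, and $|Wh|\lesssim\eta_0/\tau$ along $\phi$. So \eqref{radial} also holds for $\hat X$, with a larger $C$. The function on its left side now vanishes to second order at $0$, and the Schwarz lemma gives an extra factor $|\lambda|^2$.

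Consider a real trajectory $z(\sigma)$ of $e^{i\alpha}\hat X$ in $D_{(1+d)s}\setminus\{0\}$. At each of its points, $G$ is touched from below by $\log|h|$ for a geodesic pair through that point. Therefore, for almost every $\sigma$,
\begin{equation}\label{flow}
\Bigl|\frac d{d\sigma}G(z(\sigma))-\cos\alpha\Bigr|\le d^{-C}e^G\eta(\tau).
\end{equation}

\smallskip
\emph{Step 3: the map $\Psi$.} We have $\hat X(0)=0$ and $d\hat X_0=\id$. Poincar\'e's linearization theorem gives a germ $\Psi$ with $\Psi(0)=0$, $d\Psi_0=\id$ and $d\Psi_w(w)=\hat X(\Psi(w))$. Let $\Fl$ be the flow of $\hat X$. Extend $\Psi$ by $\Psi(w)=\Fl_\sigma(\Psi(e^{-\sigma}w))$ with $\sigma$ large.

By Lemma~\ref{lempert}, $G\circ\Psi-\log\mu\to0$ at $0$. As long as a trajectory stays in $D_{(1+d)s}$, \eqref{flow} gives $dG/d\sigma\ge1/2$ and
\[
|G\circ\Psi-\log\mu|\le d^{-C}\int_0^{e^G}\eta(1-r)\,dr\le d^{-C}e^G(\delta/\tau)^{1/(2n-1)},
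\]
with $G$ and $\tau$ evaluated at $\Psi(w)$. The last quantity is at most $d^{-C}T\eta(T)\le dT/2$. Thus, for $\mu(w)<R$, the trajectory remains in a compact subset of $D_{(1+2d)s}$. So $\Psi$ is defined on $RI$, and it satisfies the estimate in (i).

The map $\Psi$ is injective because the germ and the flow maps are. Its image meets the connected set $D_{(1+4d)s}$ in a nonempty open subset, which is relatively closed by the estimate. This proves (i).

\smallskip
\emph{Step 4: the Jacobian.} The function $J=(u\circ\Psi)\det d\Psi$ satisfies
\[
\sum w_j\partial_j\log J=\Bigl(\frac{\dv(u\hat X)}u-n\Bigr)\circ\Psi .
\]
By \eqref{Zbounds}, $|\dv(uX)/u-n|\lesssim d^{-1}\eta(\tau)/\tau$. Near each point of $D_{(1+d)s}$, the oscillation of $\log|u|$ on a normal ball of radius $cd$ is $O(L)$. Hence $|\partial\log u|_\omega\lesssim L/d$ and $|\dv(uW)/u|\lesssim Ld^{-1}\eta_0/\tau^2$.

The displayed function is therefore bounded by $L^C\eta(\tau)/\tau$. It is holomorphic and vanishes at $0$. Integration along rays gives $|\log(J/J(0))|\le L^C\eta(T)\le1$, which proves (ii).

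\smallskip
\emph{Step 5: the length of the field.} Put $s'=(1+2d)s$. The function
\[
f=\log\kappa(\hat X)+L^{-1}\log K
\]
is plurisubharmonic, since $\kappa$ is the Carath\'eodory metric. Its maximum on $\overline{D_{s'}}$ is attained at a boundary point $z_0=\phi(e^{s'})$. As $L^{-1}\log K$ is bounded there by a dimensional constant, it suffices to prove $T\kappa(\hat X)\lesssim1$ at $z_0$. We may assume that this number is at least $1$.

Use normal coordinates at $z_0$. Choose $h_0:D\to\D$ with $h_0(z_0)=0$ and $|\hat Xh_0|=\kappa(\hat X)$ at $z_0$. Then
\[
f_0=\log|\hat Xh_0|+L^{-1}\log K\le f,
\]
with equality at $z_0$. On a ball of radius $cd$, the function $Te^{f_0}$ is $O(d^{-2})$-Lipschitz and $f_0-c|\zeta|^2/L$ is plurisubharmonic. For $|\xi|\le r:=cd^2$, put
\[
\gamma(\xi)=\phi(e^{s'+T\xi}),\qquad\Gamma(\xi)=\Fl_{-T\xi}(\gamma(\xi)).
\]
By \eqref{flow}, $|G\circ\Gamma-s'|\le L^CT\eta(T)$. So $\Gamma$ stays within distance $L^C\eta(T)$ of $\overline{D_{s'}}$, and $f_0\circ\Gamma\le f_0(z_0)+L^C\eta(T)$. The submean inequality on $|\xi|=r$ yields
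\[
cL^{-1}r^2|\Gamma'(0)|^2\le L^C\eta(T).
\]
Thus $|\Gamma'(0)|\le1$. Since $\Gamma'(0)=\gamma'(0)-T\hat X(z_0)$ and $|\gamma'(0)|\lesssim1$, we get $T|\hat X(z_0)|\lesssim1$. As $T\kappa(W)\le1$, this proves (iii).
\end{proof}

With $\Omega=\Psi(RI)$, the transformation law of the Bergman kernel turns (ii) into
\begin{equation}\label{ukernel}
|u(z)|^2\asymp\frac{K_\Omega(z,z)}{K_{RI}(w,w)}\qquad(z=\Psi(w)).
\end{equation}
We now use (iii) to push the zeros of $u$ outward.

\begin{proposition}\label{step}
Let $d=L^{-n-2}$ and $s_*\le s\le-t/4$. Then $\mathcal H(s,d)$ implies $\mathcal H((1-d)s,d)$.
\end{proposition}

\begin{proof}
Keep the notation of Proposition~\ref{chart}. Let $s\le G(z^*)<(1-d)s$, and choose a geodesic $\phi$ through $z^*$. Put $\gamma(\xi)=\phi(e^{s+T\xi})$ for $|\xi|\le1/2$. After rotating $\phi$, we have $z^*=\gamma(\xi^*)$ with $0\le\xi^*<d$. The image of $\gamma$ has bounded Kobayashi diameter, so $K$ and $\tau$ are comparable to constants on it. Set
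\[
z_0=\gamma(-5d)=\Psi(w_0),\qquad N^2=\frac{K(z_0)}{K_I(w_0,w_0)}.
\]
The domain $I$ contains the ball of radius $cT$ about $w_0$, so $N^2\gtrsim T^{2n}K(z_0)$. We use normal coordinates at $z_0$ in the target.

We first bound $|u(z_0)|$ from below. Write $\|v\|=\kappa_I(w_0;v)$. Convexity of $\mu$ and Lemma~\ref{normal} give $\mu(w_0+v)\le\mu(w_0)+CT\|v\|$ when $\|v\|\le c$. Hence, for $0\le\sigma\le T$, the map
\[
F_\sigma(v)=\Psi\bigl(e^{-\sigma}(w_0+v)\bigr)
\]
is defined for $\|v\|<2c(d+\sigma/T)$. By (iii) and the Schwarz lemma, it sends the ball of half this radius to a bounded Kobayashi distance from $z_0$. There $|\partial_\sigma F_\sigma|\lesssim1/T$, by (iii) and \eqref{growth}. Cauchy's estimate gives
\[
\|\partial_\sigma\,dF_\sigma(0)\|\lesssim\frac1{dT+\sigma},\qquad\|dF_T(0)\|\lesssim1 .
\]
Integrating, we find that $d\Psi_{w_0}$ has norm $O(\log L)$ with respect to the Kobayashi metrics of $I$ and $D$. By Lemma~\ref{normal}, $|\det d\Psi_{w_0}|\lesssim(\log L)^n/N$. So (ii) gives
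\begin{equation}\label{lower}
|u(z_0)|\gtrsim(\log L)^{-n}N .
\end{equation}

Next let $z=\gamma(\xi)=\Psi(w)$, where $\re\xi\le-1/L$. By (i) and (iii), the points $\Psi(e^{-T}w)$ and $\Psi(e^{-T}w_0)$ lie in $D_{2s}$, at bounded Kobayashi distance from $z_0$. The segment joining them lies in $D_{2s}$, and its $c$-neighborhood lies in $\Omega$. So their Kobayashi distance in $\Omega$ is bounded. It follows that $k_I(w,w_0)\lesssim1$, and therefore $K_I(w,w)\asymp K_I(w_0,w_0)$. Also, $\Omega$ contains the ball of radius $c/L$ about $z$. Thus \eqref{ukernel} gives $|u(z)|\lesssim L^nN$.

Consider the vector-valued holomorphic function $\Phi=N^{-1}(u,TZ)\circ\gamma$. The preceding bound and (iii) give $|\Phi|\lesssim L^n$ for $\re\xi\le-1/L$. By \eqref{Zbounds}, $|\Phi|\le e^{CL}$ for $|\xi|\le1/2$. In the domain $\{|\xi|<1/2,\ \re\xi>-1/L\}$, the circular arc has harmonic measure $O(1/L)$ at points with $|\xi|\le1/L$. By the two-constants theorem, $|\Phi|\lesssim L^n$ for $|\xi|\le1/L$. Cauchy's estimate then gives
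\[
|u(z^*)-u(z_0)|\lesssim dL^{n+1}N=N/L .
\]
Combining this with \eqref{lower}, we obtain at $z^*$
\[
|u|\gtrsim(\log L)^{-n}\tau^nK^{1/2},\qquad\tau\kappa(X)\lesssim(L\log L)^n .
\]
For large $L$ these bounds are stronger than those required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
First let $D$ be bounded, with $\delta(D,0)\le2\delta$. Take $d=L^{-n-2}$. The choice of $s_*$ and \eqref{Zbounds} give $\mathcal H(s_*,d)$. Finitely many applications of Proposition~\ref{step} give $\mathcal H(s,d)$ for all $s\in[s_*,-t/4]$.

We now improve $d$ to a constant. Given $z\in D_{-t/2}$, apply Proposition~\ref{chart} with $s=\max(s_*,G(z)/2)$. Then $T\asymp\tau(z)$, and $z=\Psi(w)$ with $R-\mu(w)\gtrsim T$. Part (iii) gives $\tau\kappa(X)\lesssim1$ at $z$. Since $K_{RI}(w,w)\lesssim T^{-2n}$, formula \eqref{ukernel} gives $|u|^2\gtrsim\tau^{2n}K$ at $z$.

Thus $\mathcal H(-t/2,d_0)$ holds for some $d_0=d_0(n)\le1/10$. A last application of Proposition~\ref{chart} gives a normalized injective map on $e^{-2t/3}I$ which satisfies \eqref{main}, with error at most $t/20$. The inclusions for $\Psi(e^{-t}I)$ follow as in Step~3.

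For general $D$, use the exhaustion $D^j=D\cap\{|z|<j\}$. The Bergman kernels, the functions $e^{G}$ and the norms $\mu$ of these domains converge locally uniformly to those of $D$. So $\delta(D^j,0)\le2\delta$ for large $j$. The corresponding maps are eventually defined on $e^{-t}I$ and send it into the compact set $\overline{D_{-t/2}}$. A subsequence converges to a normalized map satisfying \eqref{main}. The limit is injective by Hurwitz's theorem, and the inclusions again follow from the estimate.
\end{proof}

\section{Optimality of the exponents}\label{s6}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $E=\{(z,w)\in\C\times\C^{n-1}:|z|^2+|w|<1\}$, a convex balanced domain. The map
\[
\xi=\frac{1+z}{1-z},\qquad w'=\frac w{(1-z)^2}
\]
takes $E$ biholomorphically onto the convex cone $\{|w'|<\re\xi\}$. Put
\[
z_0=e^{-5t},\qquad x=\frac{1+z_0}{1-z_0}\asymp\frac1t,\qquad R=\frac x{c_0},
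\]
where $c_0$ is a small absolute constant. Let $\Omega\subset\D$ correspond to the convex sector
\[
0<\arg(1+i\xi/R)<\pi/(1+\theta).
\]
Then $D=\{(z,w)\in E:z\in\Omega\}$ is biholomorphic to a convex domain. The assertions of the theorem are invariant, so we work with $D$ and $p=0$. Outside the sector, $|\xi|\ge R$ and $\re\xi\lesssim\theta|\xi|$. Hence
\begin{equation}\label{box}
\D\setminus\Omega\subset\{|1-z|\le Ct,\ 1-|z|\le C\theta t\}.
\end{equation}

\smallskip
\emph{Step 1: the defect.} Put $m=2n-1$. Choose a cutoff function $\chi$ that vanishes near the box \eqref{box}, equals $1$ outside the box with $C$ doubled, and satisfies $|\nabla\chi|\lesssim1/(\theta t)$. Let $f$ be holomorphic on $\Omega$ and square integrable with weight $(1-|z|^2)^{m-1}$. Apply the Cauchy--Pompeiu formula to $f\chi(r^2-|z|^2)_+^m$ and let $r\to1$. This gives
\[
f(0)=\frac1\pi\int_\Omega f\,\Bigl(m\chi-\frac{(1-|z|^2)\chi_{\bar z}}z\Bigr)(1-|z|^2)^{m-1}.
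\]
The bracket equals $m$ outside the larger box and is bounded inside it. Hence
\[
|f(0)|^2\le\Bigl(\frac m\pi+Ct(\theta t)^m\Bigr)\int_\Omega|f|^2(1-|z|^2)^{m-1}.
\]
The mean value inequality in $w$ now gives $K_D(0,0)\Vol(E)\le1+C\theta^{2n-1}t^{2n}$. Since $I_D^A(0)\subset E$, this proves the upper bound for the defect.

\smallskip
\emph{Step 2: a necessary condition.} Suppose that $\e=\sup|G\circ\Psi-\log\nu|\le t$; otherwise there is nothing to prove. The image of $\Psi$ contains $D_{-2t}$. Let $X$ be the push-forward of the Euler field by $\Psi$.

Take $y=\Psi(v)\in D_{-3t}\setminus\{0\}$, and $h\in\mathcal O(D,\D)$ with $h(0)=0$ and $|h(y)|=e^{G(y)}$. The function $e^{-\sigma}h(\Psi(e^\sigma v))/h(y)$ is bounded by $e^{2\e}$ for $|\sigma|<t$, and equals $1$ at $\sigma=0$. The Schwarz--Pick lemma gives
\begin{equation}\label{necessary}
|Xh(y)/h(y)-1|\lesssim\e/t .
\end{equation}
This family of inequalities is convex in $X$ and invariant under the rotations $w\mapsto e^{i\alpha}w$. The fibers of $D_{-3t}$ over the $z$-plane are balls centered at $0$. After averaging, we may therefore assume that $X$ is the Euler field plus $(a(z),B(z)w)$.

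\smallskip
\emph{Step 3: three test points.} Let $c_1=e^{-5}/2$, and take $y=(z_0,\lambda,0,\dots,0)$ with $\lambda\in\{c_1t,2c_1t\}$. The norm $m_\lambda$ of $y$ with respect to $E$ satisfies $m_\lambda^2=z_0^2+\lambda m_\lambda$. Hence $m_\lambda\le z_0+\lambda\le e^{-4t}$.

On the radial disk of $E$ through $y$ we have $|z|^2\le1-c_1t$. For small $\theta_0$, this disk lies in $D$ by \eqref{box}. So $G(y)=\log m_\lambda$, and a multiple of $2z_0z/m_\lambda+w_1$ is an admissible function $h$. By \eqref{necessary},
\[
|2z_0a(z_0)/m_\lambda+\lambda B_{11}(z_0)|\lesssim\e/t .
\]
Eliminating $B_{11}$ between the two values of $\lambda$ gives $|a(z_0)|\lesssim\e/t$.

At $y=(z_0,0)$, the Riemann map $f:\Omega\to\D$ with $f(0)=0$ is admissible. With $F(\xi)=(1+i\xi/R)^{1+\theta}$, it is given by $f=(F(\xi)-F(1))/(F(\xi)-F(-1))$. In terms of divided differences,
\[
Q:=\frac{z_0f'(z_0)}{f(z_0)}=\frac{F[x,x]\,F[1,-1]}{F[x,1]\,F[x,-1]}.
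\]
Up to an affine map, $F(\xi)=\xi+\sum_{k\ge2}b_k\xi^k$, where $|b_k|\le\theta R^{1-k}$ and $b_3=\theta(1-\theta)/(6R^2)$. The terms linear in $b_2$ cancel in $\log Q$, and
\[
\log Q=b_3(x^2-1)+O(\theta c_0^3+\theta^2c_0^2).
\]
Since $t\le1$, we have $x^2-1\gtrsim x^2$. Choosing $c_0$ and then $\theta_0$ small gives $|Q-1|\asymp\theta$.

On the other hand, \eqref{necessary} reads $|(1+a(z_0)/z_0)Q-1|\lesssim\e/t$. Hence $\theta\lesssim\e/t$, as required. The defect is positive, since otherwise Theorem~\ref{thm1} would provide a map with $\e=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For the upper bound, take $U=\Psi(e^{-t}I)$ in Theorem~\ref{thm1}.

Now let $U$ be admissible for $\e$. Equality holds in \eqref{suita} for $U$, and $I_U^A(p)\supset e^{-\e}I$. Therefore
\[
K_D(p,p)\le K_U(p,p)\le e^{2n\e}/\Vol(I),
\]
which is the lower bound.

Moreover, $G\le G_U(\cdot,p)\le G+\e$ on $U$. So the biholomorphism $\Psi$ from the balanced model $\{\nu<1\}$ onto $U$ satisfies $|G\circ\Psi-\log\nu|\le\e$. For the domains of Theorem~\ref{thm2} with $\theta=\theta_0$, this forces $\e\gtrsim t\gtrsim\delta^{1/(2n)}$. Let $t\to0$.
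\end{proof}

\section*{Final remarks}

The estimate \eqref{main} is sharp, but its range is known to be sharp only up to the factor $(\log(1/\delta))^A$. We have neither proved nor disproved the endpoint bound $\beta(D,p)\le C\delta(D,p)^{1/(2n)}$. Logarithms enter the proof through the weight in Proposition~\ref{holo}, the strictly plurisubharmonic perturbation in Proposition~\ref{chart}, and the two-constants argument in Proposition~\ref{step}. The first of these reflects the borderline nature of Lemma~\ref{moment}. Removing it seems to require a nonlinear replacement for the Bergman projection.

\end{document}
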